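\documentclass[aps,pre,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hn}{\mathcal{H}^1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Exact Threshold and Spacing of Desiccation Cracks in a Thin Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Griffith energy of a thin layer that shrinks isotropically on a rigid bottom, with no assumption on the shape of the cracks.
For Poisson ratios near $1/2$ and shrinking rates in an interval above the cracking threshold, we prove that the ground states of the two-dimensional model without slip are equally spaced straight parallel cracks, and we obtain the threshold and the spacing exactly.
For every Poisson ratio, with or without slip, we derive an explicit shrinking rate below which no crack pattern lowers the energy.
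For Poisson ratios up to $0.18$, we show that a honeycomb with Y-shaped joints becomes favorable before a straight crack does.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A layer of wet clay or paste shrinks as it dries, and because it clings to its container it ends up divided by cracks.
Two basic questions about this process are how much shrinkage the layer can bear and how far apart the cracks lie.
The usual answers rest on prescribing the shape of the cracks in advance.

Experiments show that this shape is far from universal.
Groisman and Kaplan found that the crack cells grow with the thickness of the layer and with the slipperiness of the bottom, and that T-shaped joints give way to Y-shaped ones in thin layers \cite{GK}.
Later work has examined the statistics of the polygons \cite{Shorlin}, their scaling with the thickness \cite{Ma}, and their evolution toward hexagons under repeated drying \cite{Goehring}.

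Kitsunezaki modeled the layer as an elastic plane tied by springs to a bottom on which it can slip \cite{Kit}.
He derived the cracking condition and the size of the cells from a one-dimensional version, in which all cracks are straight and parallel, and he studied two-dimensional patterns by simulation.
Straight cracks are also the basis of the channeling criterion for films \cite{HS} and of the energetic estimate of their spacing \cite{Thouless}.
Xia and Hutchinson used the plane on springs to analyze several given geometries, including curved cracks \cite{XH}.

In the variational theory of fracture, the geometry is itself found by minimizing the energy \cite{FM}.
Le\'on Baldelli et al.\ solved this problem for a film in one dimension \cite{LB13} (see also Ref.~\cite{Negri}), and they obtained hexagonal and other patterns numerically in two dimensions \cite{LB14}.
We know of no earlier work that determines the threshold or a cracked ground state among all two-dimensional patterns under isotropic shrinking.
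The difficulty is that the load singles out no direction, so the energy cannot be bounded sharply by treating the layer as a stack of one-dimensional systems.

In this paper, we solve both problems in an open range of parameters.
In Sec.~\ref{model}, we describe the model and state the main result.

In Sec.~\ref{threshold}, we derive an identity for the energy of an arbitrary pattern.
It yields an explicit lower bound for the threshold, which is exact for the Poisson ratio $\nu=1/2$ when there is no slip.
We also show that the straight crack gives the wrong threshold for $\nu\le0.18$.
The identity is a calibration in the sense of Alberti, Bouchitt\'e and Dal Maso \cite{ABD}, and is akin to the entropies of Jin and Kohn \cite{JK}.
We adapt these ideas to an energy that controls only the symmetric part of the displacement gradient.

In Sec.~\ref{rigidity}, we prove that a crack which nearly saturates the identity is nearly straight, with an error of the optimal order.

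In Sec.~\ref{pattern}, we use this estimate to show that parallel cracks are the ground states.
The division of the plane into good and bad regions near a threshold follows the proof of striped order in Ising models by Giuliani and Seiringer \cite{GS}; see Ref.~\cite{DR} for continuum models.
Those proofs use the axes of an underlying lattice, which are absent here.

Sec.~\ref{conclusions} summarizes the results and their limits.

\section{Modeling of a shrinking layer with arbitrary cracks}\label{model}

We take the two-dimensional energy of Ref.~\cite{Kit} and add the costs of slip and of the cracks.
With lengths in units of the thickness $H$, it reads
\begin{equation}
E=\int\Big\{\frac{\kappa}{2}(\tr e+C)^2+\mu\Big|e-\frac{\tr e}{2}I\Big|^2
+\frac{k_2}{2}|u-w|^2+f_s|w|\Big\}dx+\frac{\Gamma}{H}\Hn(K).
\end{equation}
Here $u$ is the displacement, $e=e(u)$ is its strain, $w$ is the slip on the bottom, and $C$ is the free shrinking rate.
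The crack set $K$ has length $\Hn(K)$, and $\Gamma$ is the energy of a crack per unit area.
The term $f_s|w|$ is the least work that friction can have absorbed, so lower bounds on $E$ hold for any history of slip.

We define
\begin{equation}
\nu=\frac{\kappa-\mu}{\kappa+\mu},\qquad
\alpha=\sqrt{\frac{k_2}{\kappa+\mu}},\qquad
C_\Gamma^2=\frac{\Gamma\sqrt{k_2(\kappa+\mu)}}{\kappa^2H}.
\end{equation}
In plane stress, $\nu$ is the Poisson ratio of the material, and $\nu=1/2$ describes an incompressible one.
We minimize over $w$, measure $x$ in units of $1/\alpha$ and $u$ in units of $-\kappa C/[(\kappa+\mu)\alpha]$, and subtract the energy of the intact layer.
Up to a positive factor, the result is
\begin{gather}
F[u]=\int_\T\{Q_\nu(e)-2\tr e+V(|u|)\}\,dx+\gamma\,\Hn(K),\label{F}\\
Q_\nu(e)=(1-\nu)|e|^2+\nu(\tr e)^2=|e|^2+2\nu\det e,\qquad
\gamma=2(C_\Gamma/C)^2 .
\end{gather}
The potential is $V(r)=r^2$ up to the onset of slip $r=r_s$, and $V(r)=2r_sr-r_s^2$ beyond it.
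A bottom without slip has $r_s=\infty$.
We impose periodic boundary conditions with an arbitrary cell $\T$ of area $|\T|$.

We admit every $u$ in $GSBD^2$, the standard space for Griffith energies \cite{DM}.
Such a field has a square integrable strain and a rectifiable jump set $K$ of finite length.
All piecewise smooth fields of finite energy are included, and the cracks may curve, branch, end, or have infinitely many components.
We write $u^\pm$ for the values on the two faces of a crack, and $m^\pm$ for the outward normals of these faces, with $m^+=-m^-$.
We use three known facts about this space.
\begin{enumerate}
\item
Almost every segment with a given direction $\xi$ meets $K$ at finitely many points.
Between them, $u\cdot\xi$ is absolutely continuous with derivative $e_{\xi\xi}=\xi\cdot e\xi$, and at them its one-sided values are $u^\pm\cdot\xi$.
Moreover, $F$ has a minimizer when $V=r^2$, by compactness and lower semicontinuity \cite{DM}.
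\item
Every $u$ is a limit in measure of bounded fields that are locally Lipschitz off finitely many $C^1$ arcs.
The strains converge in $L^2$, the length of the symmetric difference of the jump sets tends to zero, and the values on the faces converge in measure \cite[Theorem 1.1]{CC}.
Let $\Psi(x,z)$ be a periodic $C^1$ vector field that is bounded together with its derivatives, and let the matrix $D_z\Psi$ be symmetric.
Then the divergence of $\Psi(x,u(x))$ contains $\nabla u$ only through $e$, and Gauss' theorem passes to the limit:
\begin{equation}
\int_\T\{D_z\Psi(x,u):e+(\operatorname{div}_x\Psi)(x,u)\}\,dx
=\int_K\sum_\pm\Psi(x,u^\pm)\cdot m^\pm\,d\Hn .
\label{gauss}
\end{equation}
\item
Let $\mathcal G(u,B)=\int_B\{Q_{1/2}(e)+|u|^2\}dx+2\Hn(K\cap B)$, and let $B_s$ be a disk of radius $s$.
The decay lemma of Conti, Focardi and Iurlano \cite{CFI} (see also Ref.~\cite{CCI}) provides constants $\tau,\theta_0,s_0\in(0,1)$ with the following property.
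Suppose that $s<s_0$, that $\Hn(K\cap B_s)\le\theta_0s$, and that $\mathcal G(u,B_s)\le(1+\theta_0)\mathcal G(v,B_s)$ for every $v$ equal to $u$ outside a compact subset of $B_s$.
Then
\begin{equation}
\mathcal G(u,B_{\tau s})\le\tau^{3/2}\mathcal G(u,B_s).
\label{decay}
\end{equation}
\end{enumerate}

Let us recall the one-dimensional solution without slip \cite{Kit,LB13}.
Between parallel cracks at $x_2=\pm L$, the displacement is
\begin{equation}
u=\Big(0,\frac{\sinh x_2}{\cosh L}\Big),
\label{stripe}
\end{equation}
and the energy per unit area is $(\gamma/2-\tanh L)/L$.
This can be negative only for $C>C_\Gamma$.
It is then least when
\begin{equation}
\tanh L-L\sech^2L=(C_\Gamma/C)^2,
\label{spacing}
\end{equation}
and its least value is $-\sech^2L$.
The left side of (\ref{spacing}) increases from $0$ to $1$, so $L$ is unique.

Our main result is that no two-dimensional pattern does better.

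\medskip
\noindent
{\it There is a constant $\varepsilon_0>0$ with the following property.
Suppose that there is no slip, that $C>C_\Gamma$, and that the solution of (\ref{spacing}) satisfies $|\nu-\frac12|+\sech L<\varepsilon_0$.
Then, for every cell $\T$ and every admissible $u$,
\begin{equation}
F[u]\ge-|\T|\sech^2L .
\label{main}
\end{equation}
Equality holds if and only if $K$ consists of parallel straight lines with spacing $2L$ and $u$ is given between them by (\ref{stripe}), up to a rotation and a translation.}
\medskip

In original units, the spacing is $2LH/\alpha$.

\section{Analysis of the cracking threshold}\label{threshold}

We define the threshold $C_c$ as the largest shrinking rate for which $F\ge0$ for all cells and all patterns.
We compare it with the rate $C_1$ at which a single straight crack becomes favorable.
Clearly $C_c\le C_1$, and $C_1=C_\Gamma$ when there is no slip.

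\subsection{An Identity for the Energy}

We write $u=rn$ with $r=|u|$, and we let $t$ be $n$ rotated by a right angle.
Where $u=0$, the unit vector $n$ is arbitrary.
For a bounded Lipschitz function $p(r)\ge0$ with $1-p$ integrable, we set
\begin{equation}
g(r)=\int_0^r(1-p)\,dr',\qquad \bar p(r)=\frac1r\int_0^rp\,dr',\qquad a=\bar p-\nu p .
\end{equation}
We also introduce a reference strain and the deviation from it,
\begin{equation}
e^*(u)=p(r)\,n\otimes n,\qquad d=e-e^*(u).
\end{equation}
Note that $d_{tt}=e_{tt}$.

The field $\Psi=g(|z|)z/|z|$ is a gradient in $z$, and $D_z\Psi:e=\tr e-pe_{nn}-\bar pe_{tt}$.
We use (\ref{gauss}) to remove $\tr e$ from (\ref{F}), and we insert
$Q_\nu(e)=Q_\nu(d)+2p(e_{nn}+\nu e_{tt})-p^2$.
This gives
\begin{subequations}\label{identity}
\begin{gather}
F=\int_\T\{Q_\nu(d)+V-p^2-2a\,e_{tt}\}\,dx+\int_Kj\,d\Hn,\\
j=\gamma-2\sum_\pm g(|u^\pm|)\,n^\pm\cdot m^\pm .
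\end{gather}
\end{subequations}
No direction has been chosen in advance, because the frame $(n,t)$ is supplied by the displacement itself.

\subsection{The Bound for Arbitrary Cracks}\label{bound}

Since $Q_\nu(d)\ge(1-\nu^2)d_{tt}^2$, the bulk integrand in (\ref{identity}) is at least
\begin{equation}
V-p^2f(\bar p/p),\qquad f(q)\equiv1+\frac{(q-\nu)^2}{1-\nu^2}.
\label{pointwise}
\end{equation}
Let $f_*=f(1/2)$ without slip, and $f_*=\max\{f(1/2),f(2/3)\}$ with slip.
We choose $p=\min\{\sqrt{V/f_*},1\}$ and show that (\ref{pointwise}) is nonnegative.

First consider the range in which $p<1$.
Without slip we have $\bar p/p=1/2$.
With slip, $V/r^2$ is nonincreasing and $V/r$ is nondecreasing, so that $1/2\le\bar p/p\le2/3$.
In both cases $f(\bar p/p)\le f_*$, because $f$ is convex.

In the range where $p=1$, we have $1/2\le\bar p\le1$ and $r\bar p\,'=1-\bar p$.
For $q\ge1/2$,
\begin{equation}
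(1-\nu^2)\{f(q)-(1-q)f'(q)\}=3(1-q)^2+2(1-\nu)(2q-1)\ge0 .
\end{equation}
Hence $f(\bar p)/r$ is nonincreasing.
Since $V/r$ is nondecreasing, the inequality $V\ge f(\bar p)$ persists for all larger $r$.

On the cracks, $j\ge\gamma-4g(\infty)$.
We conclude that every pattern satisfies
\begin{equation}
F\ge\Big\{\gamma-4\int_0^\infty\Big(1-\sqrt{V/f_*}\Big)_+dr\Big\}\Hn(K).
\label{failsafe}
\end{equation}

Without slip, the braces equal $\gamma-2\sqrt{f_*}$, and we obtain
\begin{equation}
\Big[1+\frac{(\nu-\frac12)^2}{1-\nu^2}\Big]^{-1/4}C_\Gamma\le C_c\le C_\Gamma .
\label{noslip}
\end{equation}
At $\nu=1/2$ the two sides coincide.
No crack of any shape then releases more energy per unit length than a straight one.
For $0.3\le\nu\le0.5$, (\ref{noslip}) fixes the threshold to within $1.1\%$.

With slip, we keep the present units and consider the shrinking rate $sC$.
Minimizing $\int(u'^2-2su'+V)$ on two half lines shows that a straight crack releases $R(s)=4\int(s-\sqrt V)_+dr$ per unit length.
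Thus $R(C_1/C)=\gamma$.
Since $V/r$ is nondecreasing, $R(s)/s^3$ is nonincreasing.
The term subtracted in (\ref{failsafe}) is therefore $f_*^{-1/2}R(f_*^{1/2})\le R(f_*^{1/3})$, and
\begin{equation}
f_*^{-1/3}C_1\le C_c\le C_1
\label{slip}
\end{equation}
for any strength of the friction.
The factor is $0.988$ at $\nu=0.5$ and $0.955$ at $\nu=0.3$.

\subsection{The Effect of Y-Shaped Joints}\label{joints}

We next show that $C_c$ can be strictly less than $C_1$.
We take $V=r^2$ and $\gamma=2$, and consider a regular honeycomb with a long side $l$.
In one hexagon, let $m_i$ be the outward normal of the $i$th side and $s_i$ the distance from its line.
Let $b_i$ be the outward bisector at the $i$th corner and $X_i$ the depth from that corner along $-b_i$.
We use the trial field
\begin{equation}
u=\sum_{i=1}^6\big(m_ie^{-s_i}+A\,b_ie^{-X_i}\big).
\end{equation}
Up to errors that vanish as $l\to\infty$, its energy has the following parts.

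Each side term alone contributes
$\int_0^\infty(2e^{-2s}-2e^{-s})(l+2s/\sqrt3)\,ds=-l-\sqrt3$,
and the part $-l$ cancels this cell's share of the crack energy.
Two adjacent side terms have the cross energy $\frac32(1+\nu)\int e^{-s_1-s_2}dx=\sqrt3(1+\nu)$.
The part quadratic in $A$ is $\sqrt3A^2$ per corner.

The side terms solve the equilibrium equation, so the part linear in $A$ is an integral over the sides.
At a distance $y$ from a corner, the excess traction along $b_i$ is $\frac{\sqrt3}{4}(1+\nu)e^{-\sqrt3y/2}$, and $X_i=y/2$.
This gives $2\sqrt3(1+\nu)A/(1+\sqrt3)$ per corner.

After minimizing over $A$, the energy per hexagon tends to
\begin{equation}
6\sqrt3\,\Big\{\nu-\frac{(1+\nu)^2}{(1+\sqrt3)^2}\Big\},
\end{equation}
which is negative for $-1<\nu\le0.18$.
For these materials $C_c<C_\Gamma$, and a honeycomb lowers the energy at shrinking rates for which no array of parallel cracks can.
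Some restriction on $\nu$ in (\ref{main}) is therefore necessary.

\section{The rigidity of a straight crack}\label{rigidity}

We now begin the proof of (\ref{main}).
From here on $V=r^2$, and we put
\begin{equation}
c=\sech L,\qquad\rho=\tanh L,\qquad\varepsilon=|\nu-\tfrac12|+c .
\end{equation}
The constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$, $\T$ or $u$.
We will fix three small numbers $\eta$, $\eta_1$ and $\eta_2$, in this order, and take $\varepsilon$ small last.

A field that violates (\ref{main}), or gives equality, does so on every multiple of its cell.
It is therefore enough to study a minimizer $u$ on a cell whose periods are all larger than $1000$.

\subsection{The Defect of a Pattern}

The strain of (\ref{stripe}) has the magnitude $\sqrt{r^2+c^2}$, and $r$ reaches $\rho$ on the cracks.
Accordingly, we choose
\begin{equation}
p(r)=\begin{cases}\sqrt{r^2+c^2}& r\le\rho,\\
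1+\frac14(r-\rho)e^{-(r-\rho)}& r>\rho.\end{cases}
\end{equation}
Then $g\ge0$, and $g$ has a nondegenerate maximum $g(\rho)=(\rho-c^2L)/2$, which equals $\gamma/4$ by (\ref{spacing}).
It follows that
\begin{equation}
j\gtrsim\sum_\pm\min\{|u^\pm-\rho m^\pm|^2,1\}.
\label{j}
\end{equation}
The function $P=r^2+c^2-p^2$ vanishes for $r\le\rho$, and $P\ge s+s^2/2$ for $r=\rho+s>\rho$.

We define the defect of a set $B$ by
\begin{equation}
D(B)=\int_B\{Q_\nu(d)+P\}\,dx+\int_{K\cap B}j\,d\Hn .
\end{equation}
It is nonnegative and vanishes for (\ref{stripe}).
The identity (\ref{identity}) becomes
\begin{equation}
F+c^2|\T|=D(\T)-2\int_\T a\,e_{tt}\,dx .
\label{excess}
\end{equation}
The last term is linear in $d$, so $D$ cannot dominate it pointwise.
Near a crack, $e_{tt}$ measures the curvature, which has opposite signs on the two faces.
To exploit this cancellation, we need to control the direction of the crack by $D$.

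\subsection{Regions with a Small Defect}\label{small}

We first exclude microscopic cracks by the iteration of Ref.~\cite{CFI}, arranged so that the constants do not depend on $\nu$.
For small $\varepsilon$, the energy $F$ of any field in $B_s$ differs from $\mathcal G$ by at most $\theta_0\mathcal G/8+O(s^2)$.
Hence the minimizer either satisfies $\mathcal G(u,B_s)\lesssim s^2$ or has the approximate minimality required for (\ref{decay}).
Thus
\begin{equation}
\mathcal G(u,B_s)\le\theta_0s\quad\Longrightarrow\quad
\mathcal G(u,B_{\tau s})\le\tau^{3/2}\mathcal G(u,B_s)+O(s^2).
\end{equation}
If the left side holds for one $s$ below a fixed radius, iteration shows that the crack has zero density at the center.
This applies to every center in $B_{s/2}(x)$ if $\mathcal G(u,B_s(x))\le\theta_0s/2$.
Replacing $K$ by the support of its length measure, we obtain
\begin{equation}
\mathcal G(u,B_s(x))\ge\theta_0s/2\qquad(x\in K)
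\label{density}
\end{equation}
for all $s$ below that radius.
As in Ref.~\cite{CFI}, (\ref{density}) implies that this replacement changes $K$ only by a set of zero length.
Off the closed set $K$, the minimizer is an analytic solution of
\begin{equation}
\tfrac12(1-\nu)\Delta u+\tfrac12(1+\nu)\nabla\operatorname{div}u=u .
\label{lame}
\end{equation}
Comparison with the field that vanishes in a disk also gives $\Hn(K\cap B_{30})\lesssim1$.

We call a point $x$ {\it good} if $D(B_{30}(x))\le\eta_2$, and {\it bad} otherwise.
For a line $\ell$, let $u_\ell$ be the field that points toward $\ell$ and has the modulus $e^{-\dist(\cdot,\ell)}$.
Given $\eta_1$, we claim the following for sufficiently small $\eta_2$ and $\varepsilon$.
For each good $x$ there is a line $\ell$, which may be far away, such that in $B_{20}(x)$
\begin{enumerate}
\item every point of $K$ is within $\eta_1$ of $\ell$, and every point of $\ell$ is within $\eta_1$ of $K$;
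\item $|u-u_\ell|+|\nabla(u-u_\ell)|<\eta_1$ at distances larger than $\eta_1$ from $\ell$.
\end{enumerate}

To prove this, take a sequence of minimizers with $\varepsilon\to0$ and $D(B)\to0$, where $B=B_{30}(0)$.
Along a subsequence, the crack sets converge in the Hausdorff sense to a set $K_\infty$, and their length measures converge to a finite measure $\lambda$.
The bulk part of $\mathcal G(u,B_s)$ is $O(s^2+D(B))$.
Hence (\ref{density}) gives $\lambda(\bar B_s(y))\gtrsim s$ for $y\in K_\infty$ and small $s$, so $K_\infty$ has zero area in $B$.
By (\ref{lame}), a further subsequence converges smoothly off $K_\infty$ to an analytic field, which we denote by $u$ for the moment.
It satisfies $r\le1$ and $e=r\,n\otimes n$, and the strains converge in $L^2(B)$.

Where $r>0$, write $n=(\cos\theta,\sin\theta)$ and $k=n\cdot\nabla\theta$.
The equation $e=r\,n\otimes n$ says that
\begin{equation}
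\nabla\theta=kn,\qquad\nabla\log r=n-kt .
\end{equation}
Taking curls, we find $\nabla k=kn+k^2t$, and the curl of this field is $2k^2$.
Thus $k=0$.
On each component of $B\setminus K_\infty$, therefore, $u=Ae^{n\cdot x}n$ with constants $A\ge0$ and $n$.

Next we show that $r$ extends continuously to $B$.
In (\ref{gauss}) we take $\Psi=\phi(x)f_0(z\cdot\xi)\xi$, where $\phi$ is a test function and $f_0$ is a smooth, bounded, even function equal to $s^2$ for $|s|\le1$ and constant for large $|s|$.
The crack term is $O(\int\sqrt j\,d\Hn)$ by (\ref{j}), and it vanishes in the limit.
Hence $|\xi\cdot\nabla(u\cdot\xi)^2|\le2$ in the sense of distributions, for every unit vector $\xi$.
For $y,y'\notin K_\infty$, this gives
\begin{equation}
|(u(y)\cdot\xi)^2-(u(y')\cdot\xi)^2|\le2|y-y'|,\qquad\xi=\frac{y-y'}{|y-y'|}.
\end{equation}
Now compare two points at a distance $s^2$ with three auxiliary points at a distance about $s$, lying in three well separated directions.
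The values of $u\otimes u$ at the two points differ by $O(s)$, which proves the continuity.

Suppose that $r<r_1<1$ near some point of $K_\infty\cap B$.
We take $\Psi=\phi(x)g_0(|z|)z/|z|$, with $\phi$ supported near that point, $g_0=0$ on $[0,r_1]$ and $g_0=1$ near and beyond $1$.
The bulk term of (\ref{gauss}) tends to zero, while the crack term tends to $2\int\phi\,d\lambda$.
This contradicts the lower bound on $\lambda$, so $r=1$ on $K_\infty\cap B$.

If $K_\infty$ meets $B$, each component of $B\setminus K_\infty$ thus lies in a half plane $Ae^{n\cdot x}<1$ and has its boundary in $B$ on the edge of that half plane.
It is therefore a circular segment.
Then $K_\infty\cap B$ is convex and has zero area, so it is a single chord $\ell$, and $u=u_\ell$.
If $K_\infty$ misses $B$, either $u=0$ or $u=u_\ell$ for a line outside $B$.
This proves the claim.

We return to the minimizer and write $K_s$ for the $s$-neighborhood of $K$.
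At a good point whose distance from $K$ is $s\ge1/10$, the claim gives $|\nabla u|\le2$ and
\begin{equation}
r>\tfrac34\ \ (s\le\tfrac15),\qquad
r>e^{-16}\ \ (s\le15),\qquad
r<\tfrac15\ \ (s\ge\tfrac74).
\label{ranges}
\end{equation}

\subsection{The Quadratic Estimate}\label{quadratic}

Let $x$ be a good point of $K$, and put $\delta^2=D(B_{15}(x))$ and $B=B_6(x)$.
Let $\omega=(\partial_1u_2-\partial_2u_1)/2$ be the rotation.
We show that there is a constant orthonormal frame $(N,T)$ such that
\begin{multline}
\int_B\min\{(u\cdot T)^2,1\}\,dx+\int_{K\cap B}(m^\pm\cdot T)^2d\Hn\\
+\int_{B\setminus K_{1/10}}\omega^2dx+\big|B\cap K_{1/5}\cap\{r\le\tfrac12\}\big|\lesssim\delta^2 .
\label{rigid}
\end{multline}
We take $\ell$ as the $x_1$ axis, with the origin nearest to $x$, and assume $\eta_1\ll\eta$.
The proof has three steps.

{\it The region below the crack.}
The rectangle $S=\{|x_1|<10,\ -10<x_2<-\eta\}$ is free of cracks, and there $u$ is uniformly close to $(0,e^{x_2})$.
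Let $U(s)$ solve $U'=p(U)$ with $U(0)=\rho$.
We compare $u$ with
\begin{equation}
\tilde u=U(s)N+\beta U(s)^2T,\qquad s=N\cdot x-s_1 .
\end{equation}
The three parameters are the direction of $N$, the shift $s_1$, and the amplitude $\beta$ of a shear mode.
Direct calculation gives $e(\tilde u)=e^*(\tilde u)+O(\beta^2)$.

At $\varepsilon=0$, the linearization of $e(u)-e^*(u)$ about $(0,e^{x_2})$ has the components
\begin{equation}
\mathcal Lv=\big(\partial_1v_1,\ \partial_2v_2-v_2,\ \tfrac12(\partial_1v_2+\partial_2v_1)-v_1\big).
\end{equation}
Its kernel is spanned by $(e^{x_2},x_1e^{x_2})$, $(0,e^{x_2})$ and $(e^{2x_2},0)$.
These are, up to sign, the derivatives of $\tilde u$ with respect to its parameters.
By the implicit function theorem, we can choose parameters of size $O(\eta_1+\varepsilon)$ so that $v=u-\tilde u$ is orthogonal to the kernel in $L^2(S)$.

Korn's inequality and Rellich's theorem then give $\|v\|_{H^1(S)}\lesssim\|\mathcal Lv\|_{L^2(S)}$.
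On the other hand, $|\mathcal Lv|\lesssim|d|+\beta^2+(\eta_1+\varepsilon)|v|$.
Therefore
\begin{equation}
\|v\|_{H^1(S)}\lesssim\Lambda\equiv\delta+\beta^2 .
\label{S}
\end{equation}

{\it The strip containing the crack.}
In this step, the constants in $O(\cdot)$ do not depend on $\eta$, while those in $\lesssim$ may.
We cross the strip $|x_2|<\eta$ by two families of upward segments $\sigma$, with the directions $\xi_\pm=(\pm\sin\frac\pi8,\cos\frac\pi8)$.
We consider only points with $|x_1|<9.5$ and the segments through them.

The quantity $D_\sigma=\int_\sigma|d|^2+\sum_{K\cap\sigma}j$ has an integral $\lesssim\delta^2$ over each family.
We call $\sigma$ {\it regular} if $D_\sigma<\eta$.
The irregular segments have measure $\lesssim\delta^2$.

Along $\sigma$, the function $W=u\cdot\xi$ starts at $\cos\frac\pi8+O(\eta)$ and ends at $-\cos\frac\pi8+O(\eta)$.
Between crossings with $K$, we have $|W'|\le2+|d|$.
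At a crossing with $j<\eta$, (\ref{j}) shows that $W$ jumps from $|m^\pm\cdot\xi|+O(\sqrt\eta)$ to $-|m^\pm\cdot\xi|+O(\sqrt\eta)$.
Hence a regular segment has exactly one crossing.
Before it, $W=\cos\frac\pi8+O(\sqrt\eta)$, and after it, $W=-\cos\frac\pi8+O(\sqrt\eta)$.

Let $K^0$ be the set of crack points at which both segments are regular.
We check that
\begin{equation}
\Hn(K\setminus K^0)\lesssim\delta^2 .
\label{K0}
\end{equation}
Call a crossing {\it steep} if $j<\eta$ and $|m^\pm\cdot\xi|>1/3$.
Between two steep crossings on one segment, $W$ must rise above $1/4$.
This requires either a crossing with $j\ge\eta$ or a continuous rise from $1/8$ to $1/4$, and each adds at least $\eta$ to $D_\sigma$.
An irregular segment thus has at most $2D_\sigma/\eta$ steep crossings.
By the area formula, all such crossings together have length $\lesssim\delta^2$.
So do the crack points with $j\ge\eta$.

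Any other crack point is steep for at least one direction, because $\sin\frac\pi8>1/3$.
The corresponding segment is regular, so the normal makes an angle $\pi/8+O(\sqrt\eta)$ with it.
Since $\cos\frac{3\pi}8>1/3$, the point is also steep for the other direction, and it belongs to $K^0$.
This proves (\ref{K0}).

Suppose that a point lies before the crossing on one regular segment and after it on the other.
Then $|u_1|=\cot\frac\pi8+O(\sqrt\eta)>2$ there.
Such points have $P\ge1$, so their area is $\lesssim\delta^2$.
We call them exceptional, together with all points on irregular segments.
At every other point of the strip, $u=(0,\pm1)+O(\sqrt\eta)$.

The same reasoning applies to the values on the faces of $K^0$, where $r=1+O(\sqrt\eta)$.
Thus one face precedes the crossing on both segments.
We label it by $-$ and write $m=m^-$.
It satisfies $m\cdot\xi_\pm>1/2$.

We now work in the trapezoid $\{|x_2|<\eta,\ |x_1|+x_2<9\}$, which contains the downward segments from each of its points.
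Let $\Omega$ be the set of its nonexceptional points that precede the crossings, and let $X=\int_\Omega|v|^2dx$.
For a regular segment, define
\begin{equation}
I_\sigma=|v(\text{lower end})|+\int\big(\min\{|v|,1\}+|d|+\beta^2\big),
\end{equation}
where the integral runs over the part of $\sigma$ in the trapezoid before the crossing.

Because $e^*$ is bounded, and Lipschitz near the values of $\tilde u$, the derivative of $v\cdot\xi$ is bounded by a constant times this integrand.
Hence $|v|=O(I_{\sigma_+}+I_{\sigma_-})$ at each point of $\Omega$ and on the lower face of $K^0$, where $\sigma_\pm$ are the two segments through the point.
Integrating, and using the Schwarz inequality and the trace of (\ref{S}), we obtain
\begin{equation}
X\le O(\eta)\int I_\sigma^2\,d\sigma,\qquad
\int I_\sigma^2\,d\sigma-O(\eta)X\lesssim\Lambda^2 .
\end{equation}
We fix $\eta$ so small that $X$ can be absorbed.
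Together with (\ref{j}), this gives
\begin{equation}
\int_\Omega|v|^2dx+\int_{K^0}|\rho m-\tilde u|^2d\Hn\lesssim\Lambda^2 ,
\label{strip}
\end{equation}
where $K^0$ is now restricted to the trapezoid.

{\it Removal of the shear mode.}
In the strip, $|\tilde u|=U(s)+O(\beta^2)$ and $U'\ge1/2$.
The modulus and the direction in (\ref{strip}) therefore yield
\begin{equation}
\int_{K^0}\{s^2+|m-N-\beta\rho T|^2\}\,d\Hn\lesssim\Lambda^2 .
\label{normal}
\end{equation}
The crack thus stays near a line with normal $N$, while its own normal is near $N+\beta\rho T$.
We show that this forces $\beta$ to be small.

Let $\phi\ge0$ be a fixed smooth function supported in $(-1,1)$ with $\int\phi=1$.
Let $\pi_\pm(x)$ be the $T$ coordinate of the projection of $x$ along $\xi_\pm$ onto the line $s=0$.
All segments, except a set of measure $\lesssim\delta^2$, meet $K^0$ exactly once.
The area formula gives
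\begin{equation}
\int_{K^0}\phi(\pi_\pm)\,m\cdot\xi_\pm\,d\Hn=N\cdot\xi_\pm+O(\delta^2).
\end{equation}
Since $\pi_\pm=T\cdot x+O(|s|)$ and the vectors $\xi_\pm$ form a basis, it follows that
$\int_{K^0}\phi(T\cdot x)\,m\,d\Hn=N+O(\Lambda)$.

We compare this with (\ref{normal}).
The $N$ component shows that $\int_{K^0}\phi\,d\Hn=1+O(\Lambda)$, and the $T$ component then shows that $|\beta|\lesssim\delta+\beta^2$.
Because $\beta$ is small, we conclude that $|\beta|+\Lambda\lesssim\delta$.

The same three steps apply above the crack.
The two resulting directions differ by $O(\delta)$ up to sign, since both approximate the normal of $K^0$.
Now (\ref{S}), (\ref{K0}), (\ref{strip}) and (\ref{normal}) give (\ref{rigid}).
Here we use that $\tilde u$ has the rotation $O(\beta)$, and that all points in the last term of (\ref{rigid}) are exceptional.

If $\delta=0$, the proof shows more.
Then $K\cap B$ is a straight chord, and $u=U(s)N$ on each side of it, with $N$ pointing toward the chord.

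\section{The pattern of lowest energy}\label{pattern}

We now estimate the last term of (\ref{excess}) over the whole layer.
Let $Z$ be the set of bad points and $Z_s$ its $s$-neighborhood.
We define
\begin{equation}
\mathcal A=K_{15}\cup Z_{30},\qquad D_*=D(\mathcal A).
\end{equation}
A maximal family of disjoint disks of radius $30$ with bad centers shows that $|Z_{40}|\lesssim D_*$.

We also choose a maximal set of good points $x_i\in K$ with mutual distances at least $1$.
The disks $B_3(x_i)$ cover $K_2\setminus Z_{30}$, and the numbers $\delta_i$ of Sec.~\ref{quadratic} satisfy $\sum_i\delta_i^2\lesssim D_*$.
Finally, let $\zeta$ be a smooth cutoff with bounded gradient, equal to $0$ on $Z_{30}$ and to $1$ outside $Z_{40}$.

For $r\le\rho$, the coefficient in (\ref{excess}) is
\begin{equation}
a=\Big(\frac12-\nu\Big)\sqrt{r^2+c^2}+\frac{c^2}{2r}\operatorname{arcsinh}\frac rc=O(\varepsilon).
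\end{equation}
We split it as $a=a_0+a_1+a_2$ with the following properties.
\begin{enumerate}
\item The function $a_0=O(\varepsilon)$ is smooth, equals $a$ for $r\le1/4$, vanishes for $r\ge1/2$, and satisfies $\int_0^\infty(a_0/p)\,r\,dr=0$.
\item The function $a_1$ is smooth and supported in $[1/4,2]$, and it is $O(\varepsilon)$ together with its first three derivatives.
\item The function $a_2$ vanishes for $r\le\rho$.
\end{enumerate}
The integral condition is met by moving a bump of height $O(\varepsilon)$, supported in $(1/4,1/2)$, between $a_0$ and $a_1$.
By (\ref{ranges}), $a_1$ and $a_2$ vanish outside $\mathcal A$.

The last part is the easiest.
At $\varepsilon=0$ and $r=1+s>1$, we have $a_2=1-g/r-p/2$.
Since $\frac12-\min\{s^2/8,1/4\}\le g\le\frac12$, this lies between $0$ and $\frac12\min\{s,1\}$.
As a function of $s=r-\rho$, $a_2$ vanishes at $s=0$, and both $a_2$ and its derivative change by $O(\varepsilon)$ when $\varepsilon>0$.
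Hence $a_2^2\le P/3$.
Using $Q_\nu(d)\ge\frac23e_{tt}^2$, we obtain
\begin{equation}
2\int|a_2e_{tt}|\,dx\le\frac34D_* .
\label{a2}
\end{equation}

\subsection{The Region Between the Cracks}

Midway between two cracks, $u$ vanishes and $a_0$ is comparable to $p$.
There we use the fact that a Jacobian is a divergence.
With $h=2a_0/p$, and since $\det e=p\,e_{tt}+\det d$, we have
\begin{equation}
Q_\nu(d)-2a_0e_{tt}=Q_{\nu+h/2}(d)-h\det e .
\label{trade}
\end{equation}
For $r\le1/4$, $\nu+h/2=\bar p/p$ lies in $[1/2,1]$, and in general $|h|\lesssim\varepsilon/r$.
Thus $Q_{\nu+h/2}\ge0$ and $-h\lesssim\varepsilon$ everywhere.

Let $\chi$ be a smooth cutoff with bounded gradient, equal to $0$ on $K_{1/10}$ and to $1$ outside $K_{1/5}$, and put $\varphi=(\chi\zeta)^2$.
We apply (\ref{trade}) with the weight $\varphi$.
On $\mathcal A\cap\{\varphi>0\}$, (\ref{ranges}) gives $|h|\lesssim\varepsilon$, so that $Q_{\nu+h/2}\ge(1-O(\varepsilon))Q_\nu$ there.

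With the remaining weight $1-\varphi$, we use $|2a_0e_{tt}|\lesssim\varepsilon\{Q_\nu(d)+1\}$.
This is needed only on the set $\{\varphi<1,\ r\le1/2\}$, whose area is $\lesssim D_*$ by (\ref{rigid}).
Altogether,
\begin{equation}
D(\T)-2\int a_0e_{tt}\,dx\ge(1-O(\varepsilon))D_*-\int\varphi h\det e\,dx .
\label{a0}
\end{equation}

On the support of $\varphi$ the field is smooth, and $\det e=\det\nabla u-\omega^2$.
Furthermore,
\begin{equation}
h\det\nabla u=\operatorname{curl}\{\tilde h(r)(u_1\nabla u_2-u_2\nabla u_1)\},\qquad
\tilde h(r)=\frac1{r^2}\int_0^rh(s)\,s\,ds .
\end{equation}
Here $r|\tilde h|\lesssim\varepsilon$, and $\tilde h=0$ for $r\ge1/2$ by the integral condition on $a_0$.
We integrate by parts.
By (\ref{ranges}), $\tilde h$ vanishes wherever $\zeta\nabla\chi\ne0$.
Only $\nabla\zeta$ contributes, and
$|\int\varphi h\det\nabla u\,dx|\lesssim\varepsilon|Z_{40}|$.

The curl of (\ref{lame}) is $\frac12(1-\nu)\Delta\omega=\omega$.
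Multiplying by $\varphi\omega$ and integrating, we find from (\ref{rigid}) that
\begin{equation}
\int\varphi\,\omega^2dx\le\frac{1-\nu}2\int|\nabla(\chi\zeta)|^2\omega^2dx
\lesssim\sum_i\delta_i^2+|Z_{40}|\lesssim D_* .
\end{equation}
Since $-h\lesssim\varepsilon$, these two estimates give
\begin{equation}
\int\varphi h\det e\,dx\le O(\varepsilon)D_* .
\label{jac}
\end{equation}

\subsection{The Region Near the Cracks}

We first construct a smooth direction field on $\mathcal O=K_2\setminus Z_{30}$.
We convolve the measure $m\otimes m\,d\Hn$ on $K$ with a smooth nonnegative kernel that is supported in $B_3$ and equals $1$ on $B_{5/2}$.
The trace of the resulting matrix is bounded below on $\mathcal O$, because nearly all segments of Sec.~\ref{quadratic} meet $K$.

By (\ref{rigid}), this matrix divided by its trace is within $O(\delta_i)$ of a constant projection of rank one, in the $C^2$ norm on $\mathcal O\cap B_3(x_i)$.
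From now on, $N=(\cos\theta,\sin\theta)$ denotes its leading eigenvector and $T=(-\sin\theta,\cos\theta)$.
This frame is defined up to a common sign.
Subscripts $N$ and $T$ denote components, and we write $\theta_N=N\cdot\nabla\theta$ and $\theta_T=T\cdot\nabla\theta$.
Summing (\ref{rigid}) over $i$, we obtain
\begin{subequations}\label{quad}
\begin{gather}
\int_{\mathcal O}q_1\,dx+\int_{K\cap\mathcal O}q_2\,d\Hn\lesssim D_*,\\
q_1=\min\{u_T^2,1\}+|d|^2+P+|\nabla\theta|^2+|\nabla^2\theta|^2,\qquad
q_2=m_T^2+j+|\nabla\theta|^2 .
\end{gather}
\end{subequations}

We now write $a_1e_{tt}$ as a divergence, up to errors of this size.
Define
\begin{equation}
b(s)=a_1(|s|),\qquad G(s)=\int_0^s\frac{s'b(s')}{\sqrt{s'^2+c^2}}\,ds',\qquad G_1(s)=\int_0^sG\,ds' .
\end{equation}
The functions $b$ and $G$ are even, $G_1$ is odd, and all three vanish for $|s|\le1/4$.
With a smooth cutoff $\vartheta$ equal to $1$ on $[0,3]$ and to $0$ beyond $4$, we put
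\begin{equation}
\Psi(x,z)=\nabla_z\Big[\vartheta(|z|)\Big\{\frac12b(z_N)z_T^2+\theta_TG_1(z_N)-\theta_NG(z_N)z_T\Big\}\Big].
\end{equation}
This field does not depend on the sign of the frame.
For $|z|\le3$, it is
\begin{equation}
\Psi=\Big(\frac12b'z_T^2+\theta_TG-\theta_NG'z_T\Big)N+(bz_T-\theta_NG)\,T .
\end{equation}

We use $\nabla z_N=z_T\nabla\theta$, $\nabla z_T=-z_N\nabla\theta$ and $e_{NT}=O(|u_T|+|d|)$.
For $r\le3$, we then find
\begin{align}
D_z\Psi:e&=b\,e_{TT}+\theta_TG'e_{NN}+O(\varepsilon q_1),\\
\operatorname{div}_x\Psi&=-\theta_T\,b\,u_N+G\,(N\cdot\nabla\theta_T-T\cdot\nabla\theta_N)+O(\varepsilon q_1).
\end{align}
Where $b\neq0$, we have $e_{NN}=\sqrt{u_N^2+c^2}+O(\sqrt{q_1})$.
By the definition of $G$, the terms linear in $\theta_T$ therefore cancel.
The last bracket equals $-|\nabla\theta|^2$.

Moreover, for $r\ge1/4$ we have $e_{TT}-e_{tt}=O(u_T^2+|u_T||d|)$ and $r-|u_N|=O(u_T^2)$.
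For $r>3$, all terms are $O(\varepsilon)(1+|d|)$ and $P\ge1$.
Hence, in all cases,
\begin{equation}
D_z\Psi:e+\operatorname{div}_x\Psi=a_1e_{tt}+O(\varepsilon q_1).
\label{div}
\end{equation}

On the cracks, $u^\pm=\rho m^\pm+O(\sqrt j)$ unless $j\gtrsim1$.
The part of $\Psi$ that contains $b$ has the normal component $O(\varepsilon)(m_T^2+j)$.
The parts that contain $\theta_T$ and $\theta_N$ are even in $z$, so their contributions from the two faces cancel up to $O(\varepsilon|\nabla\theta|\sqrt j)$.
Thus
\begin{equation}
\sum_\pm\Psi(x,u^\pm)\cdot m^\pm=O(\varepsilon q_2).
\label{flux}
\end{equation}

We apply (\ref{gauss}) to $\zeta\hat\chi\Psi$, where $\hat\chi$ is a cutoff equal to $1$ on $K_{7/4}$ and supported in $K_2$.
By (\ref{ranges}), $\Psi(x,u)$ vanishes wherever $\zeta\nabla\hat\chi\ne0$.
The term with $\nabla\zeta$ is $O(\varepsilon|Z_{40}|)$.
The remainder $(1-\zeta\hat\chi)a_1e_{tt}$ is supported in $\mathcal A\cap Z_{40}$, where it is $O(\varepsilon)(1+|d|^2)$.
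Combining (\ref{quad}), (\ref{div}) and (\ref{flux}), we arrive at
\begin{equation}
\Big|\int a_1e_{tt}\,dx\Big|\lesssim\varepsilon D_* .
\label{a1}
\end{equation}

\subsection{The Ground State}

Substituting (\ref{a2}), (\ref{a0}), (\ref{jac}) and (\ref{a1}) into (\ref{excess}), we obtain
\begin{equation}
F+c^2|\T|\ge\Big(\frac14-O(\varepsilon)\Big)D_*\ge\frac18D_*
\end{equation}
when $\varepsilon$ is less than a constant $\varepsilon_0$.
This proves (\ref{main}).

If equality holds, then $D_*=0$, so there are no bad points and $\delta=0$ at every crack point.
The set $K$ is not empty, because the minimum of $F$ without cracks is zero.
By Sec.~\ref{quadratic}, its periodic extension is a union of disjoint complete straight lines, which must be parallel.

Next to each line, $u=N\sinh(L+s)/\cosh L$ with $s<0$.
By analyticity, this formula holds throughout the adjoining strip.
On the next crack the modulus must again be $\rho$, which fixes the width of the strip at $2L$.
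Conversely, such an array gives equality, as we saw in Sec.~\ref{model}.
This completes the proof of the main result.

Letting $C$ decrease to $C_\Gamma$ in (\ref{main}), we also find that
\begin{equation}
C_c=C_\Gamma\qquad\text{for}\quad|\nu-\tfrac12|<\varepsilon_0 .
\end{equation}
Because $F$ is affine in $\nu$, the Poisson ratios for which $C_c=C_\Gamma$ form an interval.
It contains $1/2$ in its interior, and by Sec.~\ref{joints} its lower end is at least $0.18$.

\section{Conclusions}\label{conclusions}

We examined the fracture of an isotropically shrinking layer without prescribing the geometry of the cracks.

In Sec.~\ref{threshold}, we bounded the energy of every pattern by the length of its cracks.
The bounds (\ref{noslip}) and (\ref{slip}) show that the one-dimensional cracking condition is accurate to a few percent for $0.3\le\nu\le0.5$, whatever the friction.
For $\nu\le0.18$ without slip, we found that Y-shaped joints strictly lower the threshold.

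In Secs.~\ref{rigidity} and \ref{pattern}, we proved that the one-dimensional solution is the exact two-dimensional ground state for $\nu$ near $1/2$ and $C$ slightly above $C_\Gamma$.
The layer then breaks the rotational symmetry spontaneously, and the spacing of its cracks is given by (\ref{spacing}).

These results have three limits.
The constant $\varepsilon_0$ comes from a compactness argument, and we have no numerical value for it; in particular, we have not located the Poisson ratio at which straight cracks take over from networks.
The exact pattern was obtained only for a bottom without slip.
Finally, real cracks grow irreversibly and may be trapped in metastable patterns.
The lower bounds on the threshold hold however the cracks form, whereas the array of parallel cracks describes the state of least energy.

\begin{thebibliography}{99}
\bibitem{GK} A. Groisman and E. Kaplan, Europhys. Lett. {\bf 25}, 415 (1994).
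\bibitem{Shorlin} K. A. Shorlin, J. R. de Bruyn, M. Graham and S. W. Morris, Phys. Rev. E {\bf 61}, 6950 (2000).
\bibitem{Ma} X. Ma, J. Lowensohn and J. C. Burton, Phys. Rev. E {\bf 99}, 012802 (2019).
\bibitem{Goehring} L. Goehring, Phil. Trans. R. Soc. A {\bf 371}, 20120353 (2013).
\bibitem{Kit} S. Kitsunezaki, Phys. Rev. E {\bf 60}, 6449 (1999); arXiv:patt-sol/9905007.
\bibitem{HS} J. W. Hutchinson and Z. Suo, Adv. Appl. Mech. {\bf 29}, 63 (1992).
\bibitem{Thouless} M. D. Thouless, J. Am. Ceram. Soc. {\bf 73}, 2144 (1990).
\bibitem{XH} Z. C. Xia and J. W. Hutchinson, J. Mech. Phys. Solids {\bf 48}, 1107 (2000).
\bibitem{FM} G. A. Francfort and J.-J. Marigo, J. Mech. Phys. Solids {\bf 46}, 1319 (1998).
\bibitem{LB13} A. A. Le\'on Baldelli, B. Bourdin, J.-J. Marigo and C. Maurini, Contin. Mech. Thermodyn. {\bf 25}, 243 (2013).
\bibitem{Negri} M. Negri, arXiv:1910.11726.
\bibitem{LB14} A. A. Le\'on Baldelli, J.-F. Babadjian, B. Bourdin, D. Henao and C. Maurini, J. Mech. Phys. Solids {\bf 70}, 320 (2014).
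\bibitem{ABD} G. Alberti, G. Bouchitt\'e and G. Dal Maso, Calc. Var. Partial Differ. Equ. {\bf 16}, 299 (2003).
\bibitem{JK} W. Jin and R. V. Kohn, J. Nonlinear Sci. {\bf 10}, 355 (2000).
\bibitem{GS} A. Giuliani and R. Seiringer, Commun. Math. Phys. {\bf 347}, 983 (2016).
\bibitem{DR} S. Daneri and E. Runa, Arch. Ration. Mech. Anal. {\bf 231}, 519 (2019).
\bibitem{DM} G. Dal Maso, J. Eur. Math. Soc. {\bf 15}, 1943 (2013).
\bibitem{CC} A. Chambolle and V. Crismale, Arch. Ration. Mech. Anal. {\bf 232}, 1329 (2019); arXiv:1708.03281.
\bibitem{CFI} S. Conti, M. Focardi and F. Iurlano, Ann. Inst. H. Poincar\'e C {\bf 36}, 455 (2019); arXiv:1611.03374, Sec.~3.1.
\bibitem{CCI} A. Chambolle, S. Conti and F. Iurlano, J. Math. Pures Appl. {\bf 128}, 119 (2019); arXiv:1710.01929.
\end{thebibliography}
\end{document}
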